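\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}

\title{Optimal algorithms for periodic Lorentz gases in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact algorithm for the next collision in a periodic Lorentz gas of any fixed dimension. Using a table of size $S$ that is independent of the lattice and of the obstacle radius $r$, it computes every free flight of length $\tau$ in $O(1+\log(2+\tau)/\log S)$ arithmetic operations. For a trajectory with at least $r^{-\varepsilon}$ collisions, where $\varepsilon>0$ is fixed, the mean cost per collision therefore stays bounded in the Boltzmann--Grad limit $r\to0$, even when the construction of the table is counted. We prove that the mean cost is optimal, up to a constant factor, among algorithms based on algebraic operations and table look-ups. The bound for a single flight extends to crystals and cut-and-project quasicrystals of convex semialgebraic obstacles.
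\end{abstract}

\section{Introduction}

In a Lorentz gas, a point particle travels in straight lines between elastic reflections from fixed obstacles. The Boltzmann--Grad limit, in which the obstacle radius $r$ tends to $0$, has been analysed for lattices of spheres \cite{MS10}, for quasicrystals \cite{MS14} and, recently, for lattices of polyhedra \cite{LM}. It is a difficult regime to simulate: in dimension $d$ the mean free flight crosses of order $r^{1-d}$ cells, and the classical algorithm visits all of them.

In the plane, these cells can be skipped by means of continued fractions, which are also a tool of the theory \cite{CG}. Kraemer, Kryukov and Sanders \cite{KKS} made this into an algorithm for arbitrary initial conditions, and treated $d=3$ by combining three planar projections. They gave a bound of order $r^{-1/2}$ in 2D, measured running times scaling as $r^{-0.20}$ in 2D and $r^{-1.20}$ in 3D, and left higher dimensions open. The algorithms for quasicrystals in \cite{KS,MK} follow the particle through successive cells or patches.

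Better asymptotic bounds are implicit in the literature on integer programming, since the next obstacle is an extremal lattice point of a convex tube. In fixed dimension, Lenstra's algorithm \cite{Len} and its convex extensions \cite{KP,HK} find such a point in time polynomial in the number of input digits. For a fixed number of linear constraints, Eisenbrand \cite{Eis} reduced the number of arithmetic operations to linear in the number of digits, as for Euclid's algorithm. Of order $\log(1/r)$ digits are needed to specify a flight, so we take $\log(1/r)$ operations per collision as the benchmark.

In this paper we go below that benchmark in every dimension, and determine how far it is possible to go. With memory $S$, we compute any flight of length $\tau$ in
\begin{equation}\label{eq:main}
O\Big(1+\frac{\log(2+\tau)}{\log S}\Big)
\end{equation}
operations, uniformly in $r$ and with no Diophantine condition on the velocity (Theorem~\ref{th:flight}). We then show that the least possible mean cost of a trajectory of $N$ collisions, with all preparation included, is
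\begin{equation}\label{eq:total}
\Theta\Big(N+\frac{NL}{\log(NL)}\Big),\qquad L:=\log\frac1r,
\end{equation}
in the model of Section~\ref{sec:model} (Theorem~\ref{th:opt}). Thus one collision costs $\Theta(L/\log L)$, while for $N\ge r^{-\varepsilon}$ the cost per collision is $O(1+1/\varepsilon)$. Lastly, we extend \eqref{eq:main} to other obstacle shapes and to quasicrystals (Theorem~\ref{th:general}).

Several of the ideas have earlier sources. Removing many digits in one step, by working with short approximations or with tables, is familiar for greatest common divisors \cite{Leh,ChG,Sor}. Reducing a lattice along a path of quadratic forms appears in \cite{Lag,NSV}, and the compression of gaps between scales in \cite{SMSV,RH}. Branching on lattice hyperplanes is due to Lenstra \cite{Len}, and moving the objective until the lattice width is of order one is due to Eisenbrand \cite{Eis}. The lower bound uses the counting method of Ben-Or \cite{BO}. The new algorithmic steps are a reduction step that takes one look-up however skewed the lattice is (Lemma~\ref{lem:step}), and a way to choose the length of a curved tube with a bounded number of reductions (Lemma~\ref{lem:thin}).

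\section{Classical algorithm and cost of a computation}\label{sec:model}

Let $d\ge2$ and let $A$ be an invertible $d\times d$ matrix. The obstacles are the closed balls of radius $r$ centred at the points $Az$, and we call $z\in\Z^d$ the \emph{label} of the obstacle. We assume that they are disjoint, and write $g>0$ for the smallest distance between two of them. Until Section~\ref{sec:ext}, the constants in our upper bounds depend only on $d$ and $A$.

The particle starts at $x$ with unit velocity $v$, and first touches an obstacle at time $\tau\in(0,\infty]$. Its position is stored relative to a nearby lattice point, so that $|x|=O(1)$. We take $x$ to lie outside all the obstacles; a particle that has just been reflected is first advanced by $g/2$. The classical algorithm solves a quadratic equation in each cell along the ray, and so takes of order $1+\tau$ operations.

To count operations we use a real random-access machine. Its memory cells are numbered $0,1,2,\dots$, and each holds a real number. Each of the following is one operation:
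\begin{itemize}
\item an addition, subtraction, multiplication, division or comparison;
\item extracting a specified real root of a polynomial of degree at most a fixed constant $D$ (for spheres, $D=2d$ suffices);
\item reading or writing cell number $\lfloor y\rfloor$, where $y$ is a stored number and that cell is already in use;
\item bringing the next cell into use, or printing a number.
\end{itemize}
A program has \emph{memory $S$} if at most $S$ cells are ever in use.

There is no separate rounding operation. Instead, we fix an integer $B\ge2$ and store the list $0,1,\dots,B-1$. One look-up then gives $\lfloor y\rfloor$ for $0\le y<B$. Working digit by digit in base $B$, we obtain the integer part of any $y$ in
\begin{equation}\label{eq:floor}
O\big(1+\log(2+|y|)/\log B\big)
\end{equation}
operations. Section~\ref{sec:int} shows that, for rational data, the cost of a flight is the same on a machine that handles only integers of moderate length.

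\section{Efficient lattice reduction}

Lattice reduction will play the part that continued fractions play in the plane. In this section we show how to remove of order $\log B$ digits from a reduction problem in a bounded number of operations. We work in a fixed dimension $n\ge1$.

\subsection{Reduced bases}

For a positive definite $n\times n$ matrix $H$, write $H[y]=y\tp Hy$. The notation $H\le H'$ means that $H[y]\le H'[y]$ for all $y$. The \emph{defect} of $H$ is
\[
\df H=\frac{H_{11}\cdots H_{nn}}{\det H},
\]
which is at least $1$ by Hadamard's inequality. We use three properties.
\begin{itemize}
\item[(a)] The defect is unchanged by permuting the coordinates, and by replacing $H$ with $\Delta H\Delta$, where $\Delta$ is a positive diagonal matrix.
\item[(b)] If $H\le H'\le\beta H$, then the two defects differ by a factor of at most $\beta^n$.
\item[(c)] For all $y$, we have $(3\df H)^{-1}\sum_iH_{ii}y_i^2\le H[y]\le n\sum_iH_{ii}y_i^2$.
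\end{itemize}
The first two follow from the definition. For (c), rescale so that all $H_{ii}=1$. The eigenvalues then have sum $n$ and product $1/\df H$. For $n\ge2$, any $n-1$ of them have product at most $(n/(n-1))^{n-1}<3$, which gives the claim.

Put $\gamma=3^n2^{n(n-1)/2}$. We say that $U\in\mathrm{GL}_n(\Z)$ \emph{reduces} $H$ if $\df(U\tp HU)\le\gamma$. In that case, if $u_1,\dots,u_n$ are the columns of $U$, property (c) gives
\begin{equation}\label{eq:coef}
H\Big[\sum_ic_iu_i\Big]\ge\frac{H[u_j]}{3\gamma}\qquad\text{for all }c\in\Z^n\text{ with }c_j\ne0.
\end{equation}

Let $c_0$ be the least integer with $4^{c_0}>9\gamma^22^{n+2}$, and set
\[
\eta=3\gamma B^n,\qquad \Gamma=B^{c_0},\qquad \kappa_0=n\eta B^2\Gamma^{2(n-1)}.
\]
These numbers are $B^{O(1)}$, and since $B\ge2$,
\begin{equation}\label{eq:Gamma}
\Gamma^2>3\gamma\eta B^2.
\end{equation}

Given a positive definite integer matrix $M$, the LLL algorithm \cite{LLL} finds in polynomial time a matrix $U\in\mathrm{GL}_n(\Z)$ with $\df(U\tp MU)\le2^{n(n-1)/2}$. Our \emph{table} stores such a $U$ for each $M$ whose entries are at most $2n\kappa_0$ in absolute value. Its size and its construction time are $B^{O(1)}$.

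The table reduces any real matrix with $I\le H\le\kappa_0I$ in $O(1)$ operations. Indeed, round down the entries of $2nH$ to obtain $M$. The error has operator norm at most $n$, so $nH\le M\le3nH$. By (a) and (b), the matrix stored for $M$ reduces $H$.

We build the table for every $n\le d$; a further table of size $B^{O(1)}$ is added in Section~\ref{sec:int}. For $S$ at least a constant $S_0=S_0(d)$, we can choose $B\ge2$ so that the tables take at most $S/2$ cells and $O(S)$ operations to build, and
\[
\log B=\Theta(\log S).
\]
The algorithms below need only $O(1)$ further cells.

\subsection{A single reduction step}

Even a reduced basis may contain vectors of very different lengths. In the Lorentz gas this happens when the particle travels almost parallel to a channel. The corresponding matrix is then outside the range of the table, and we must first compress its scales.

The \emph{scales} of $H$ are the integer powers $P_1,\dots,P_n$ of $B$ for which $P_i^2\le H_{ii}<B^2P_i^2$.

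\begin{lemma}\label{lem:step}
Suppose that $\df H\le\gamma B^n$ and that the scales of $H$ are known. In $O(1)$ operations we can find a matrix $U$ that reduces $H$, together with the scales of $U\tp HU$.
\end{lemma}

\begin{proof}
Permute the coordinates so that $P_1\le\dots\le P_n$, and define
\[
\tilde P_1=1,\qquad \tilde P_{i+1}=\tilde P_i\min(P_{i+1}/P_i,\Gamma),\qquad \Delta_i=P_i/\tilde P_i.
\]
Each ratio $\Delta_{i+1}/\Delta_i$ is a positive integer, and if it exceeds $1$ then $\tilde P_{i+1}=\Gamma\tilde P_i$. Let $\tilde P$ and $\Delta$ be the corresponding diagonal matrices, and put $\tilde H=\Delta^{-1}H\Delta^{-1}$. By (c),
\begin{equation}\label{eq:comp}
\eta^{-1}\tilde P^2\le\tilde H\le nB^2\tilde P^2.
\end{equation}
Hence $I\le\eta\tilde H\le\kappa_0I$, and the table gives a matrix $V$ that reduces $\tilde H$. Sort its columns so that $\tilde H[u_1]\le\dots\le\tilde H[u_n]$.

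The coordinate vectors $e_1,\dots,e_k$ are independent, so one of them has a nonzero coefficient on some $u_j$ with $j\ge k$. They all satisfy $\tilde H[e_i]\le B^2\tilde P_k^2$. Thus \eqref{eq:coef} and \eqref{eq:comp} give
\begin{equation}\label{eq:uk}
\eta^{-1}\le\tilde H[u_k]\le3\gamma B^2\tilde P_k^2\qquad(1\le k\le n).
\end{equation}
Suppose that $\Delta_{k+1}>\Delta_k$. By \eqref{eq:comp}, an integer vector $y$ with $y_i\ne0$ for some $i>k$ has $\tilde H[y]\ge\eta^{-1}\Gamma^2\tilde P_k^2$. By \eqref{eq:Gamma} and \eqref{eq:uk}, none of $u_1,\dots,u_k$ is such a vector. Consequently $V_{ij}=0$ whenever $\Delta_i>\Delta_j$.

It follows that $U=\Delta^{-1}V\Delta$, whose entries are $V_{ij}\Delta_j/\Delta_i$, is an integer matrix. Its determinant is $\pm1$, and
\[
U\tp HU=\Delta\,(V\tp\tilde HV)\,\Delta,
\]
so $U$ reduces $H$ by (a). Finally, \eqref{eq:uk} shows that the $k$th diagonal entry of $U\tp HU$ is within a factor $B^{O(1)}$ of $\Delta_k^2$. Since $\Delta_k$ is a known power of $B$, the new scales are found in $O(1)$ operations.
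\end{proof}

\subsection{Complete reduction algorithm}

\begin{lemma}\label{lem:reduce}
If the ratio of the largest to the smallest eigenvalue of $H$ is at most $\kappa$, then a matrix reducing $H$ can be found in $O(1+\log\kappa/\log S)$ operations. Its entries are $O(\kappa^{1/2})$, and all integers formed along the way are at most $(S\kappa)^{O(1)}$ in absolute value.
\end{lemma}

\begin{proof}
Multiply $H$ by $\tr(H^{-1})$, so that $I\le H\le n\kappa I$. Let $J\ge0$ be least with $B^J\ge\tr H$, and put
\[
H_j=(H-I)+B^jI\qquad(0\le j\le J).
\]
Since $B^JI\le H_J\le2B^JI$, the identity reduces $H_J$. The scales of $H_J$ are found in $O(1+J)$ operations.

Suppose that $U$ reduces $H_j$ and that we know the scales of $U\tp H_jU$. We have $H_{j-1}\le H_j\le BH_{j-1}$. Thus $U\tp H_{j-1}U$ has defect at most $\gamma B^n$, and its scales are found in $O(1)$ operations. Applying Lemma~\ref{lem:step} to it gives a matrix $U'$ such that $UU'$ reduces $H_{j-1}$, together with the new scales. After $J=O(1+\log\kappa/\log S)$ steps we have reduced $H_0=H$.

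If $u$ is a column of a matrix reducing $H_j$, then some coordinate vector has a nonzero coefficient on $u$. By \eqref{eq:coef}, $|u|^2\le H_j[u]\le3\gamma\max_i(H_j)_{ii}$. This is $O(\kappa)$ for $j=0$ and $O(B\kappa)$ for all $j$. The scales lie between $1$ and $O((B\kappa)^{1/2})$ for the same reason, and the bounds on the integers follow.
\end{proof}

\section{Efficient algorithm in $d$ dimensions}

\subsection{Collision with a sphere}\label{sec:sphere}

Define
\[
\ell(z)=v\cdot(Az-x),\qquad Q(z)=|Az-x|^2-\ell(z)^2-r^2.
\]
The line $x+tv$ meets obstacle $z$ if and only if $Q(z)\le0$, and it does so during the time interval with endpoints $\ell(z)\pm\sqrt{-Q(z)}$. These intervals are disjoint and do not contain $0$. The first obstacle hit is therefore the one with the least nonnegative midpoint $\ell(z)$. With a cut-off $T$, we must solve
\begin{equation}\label{eq:prob}
\text{minimise }\ell(z)\quad\text{subject to}\quad z\in\Z^n,\quad Q(z)\le0,\quad0\le\ell(z)\le T,
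\end{equation}
where $n=d$.

We solve \eqref{eq:prob} for any affine function $\ell$ and any convex quadratic polynomial $Q$ whose quadratic part is positive definite on the kernel of the linear part of $\ell$. This class contains the problem above, and is preserved by restriction to affine subspaces. We assume that we know a number $R\ge2$ such that all real solutions of the constraints satisfy $|z|\le R$. For the collision problem, $R=O(2+T)$.

If $n\ge1$, we may take $\ell$ to be nonconstant. Otherwise we check that its value lies in $[0,T]$. Any integer point with $Q\le0$ is then optimal, and we look for one by replacing $\ell$ with $z_1+R$ and $T$ with $2R$.

By completing the square, we find in $O(1)$ operations coordinates $(s,y)\in\R\times\R^{n-1}$ such that
\[
z=z_0+se+Yy,\qquad\ell(z)=s,\qquad Q(z)=|y|^2-f(s).
\]
Here $f$ is a concave polynomial of degree at most $2$. The set of $s\in[0,T]$ with $f(s)\ge0$ is either empty, in which case there is no solution, or an interval $[a,b]$. The \emph{tubes}
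\[
K_t=\{z\in\R^n:Q(z)\le0,\ a\le\ell(z)\le t\},\qquad a\le t\le b,
\]
form an increasing family of compact convex sets. The first tube $K_a$ lies in a hyperplane and contains the point $p=z_0+ae$.

\subsection{Width of the tube}

For $m\in\R^n$, let $w_t(m)=\max_{K_t}m\cdot z-\min_{K_t}m\cdot z$. If $m$ is a nonzero integer vector, the integer points of $K_t$ lie on at most $w_t(m)+1$ hyperplanes orthogonal to $m$.

We use two classical theorems; see \cite{Bar} for both. Minkowski's theorem says that a compact convex set, symmetric about $0$ and of volume at least $2^n$, contains a nonzero integer point. The flatness theorem says that there is an integer $\omega=\omega(n)\ge1$ such that a compact convex set contains an integer point whenever its width $w(m)$ exceeds $\omega$ for every nonzero $m\in\Z^n$.

A section of a tube can be arbitrarily thin, because the ray can almost graze a whole layer of spheres. To make the cost independent of this thickness, we replace the width by the norm
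\[
\|m\|_t=w_t(m)+\delta|m|,\qquad\delta=\frac1{2\,n!\,(3R)^{n-1}}.
\]
It is nondecreasing in $t$, and $\delta|m|\le\|m\|_t\le3R|m|$.

\begin{lemma}\label{lem:flat}
If $\|m\|_t>2\omega$ for every nonzero $m\in\Z^n$, then $K_t$ contains an integer point.
\end{lemma}

\begin{proof}
Suppose that $w_t(u)<\delta$ for some unit vector $u$. The unit ball of $\|\cdot\|_t$ then contains $\pm u/(2\delta)$, as well as the Euclidean ball of radius $1/(3R)$. It therefore contains a cross-polytope of volume $(2^n/n!)(2\delta)^{-1}(3R)^{1-n}=2^n$, and Minkowski's theorem contradicts the hypothesis. Hence $w_t(m)\ge\delta|m|$ for all $m$. For nonzero integer $m$ this gives $w_t(m)\ge\frac12\|m\|_t>\omega$, and the flatness theorem applies.
\end{proof}

We next approximate the norm by a quadratic form. Let $s_0$ maximise $f$ on $[a,b]$, and put $F(t)=f(\min(t,s_0))$, the maximum of $f$ on $[a,t]$. In the coordinates $(s,y)$, the tube $K_t$ contains the segment $[a,t]\times\{0\}$ and a transverse ball of radius $\sqrt{F(t)}$. It is contained in the cylinder over $[a,t]$ with that radius. Thus $w_t(m)$ lies between the maximum and the sum of $(t-a)|m\cdot e|$ and $2\sqrt{F(t)}\,|Y\tp m|$. It follows that
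\[
G(t)=\tfrac12\big((t-a)^2ee\tp+4F(t)\,YY\tp+\delta^2I\big)
\]
has the following two properties.
\begin{itemize}
\item[(G1)] $G(t)$ is continuous in $t$, and $G(t)[m]\le\|m\|_t^2\le6n\,G(t)[m]$ for all $m$.
\item[(G2)] $G(t)$ can be evaluated in $O(1)$ operations. Given an $n\times k$ matrix $M$ with $k\le n$, a time $t$ and a number $\alpha$, we can find in $O(1)$ operations the least $s\in[t,b]$ with $\det(M\tp G(s)M)\ge\alpha$, or determine that there is none.
\end{itemize}
For (G2), observe that the determinant is a polynomial in $s$ of degree at most $2k$ on each of $[a,s_0]$ and $[s_0,b]$.

\subsection{Finding a thin direction}

We want a tube that is long enough to contain the solution, but whose integer points lie on boundedly many hyperplanes. Bisection in $t$ would take an unbounded number of trials. Instead, we confine the thin directions to a sublattice, and lower its rank at each trial. A related descent in rank was used by Lov\'asz to approximate shortest vectors \cite{Lov}.

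Put $\theta=13\gamma\omega^2$ and $C_0=\lceil(6n\gamma\theta)^{1/2}\rceil$. Here $\gamma$ is the constant for dimension $n$, which also bounds those for lower dimensions.

\begin{lemma}\label{lem:thin}
In $O(1+\log R/\log S)$ operations we can find $t^*\in[a,b]$ and a matrix $W\in\mathrm{GL}_n(\Z)$, with entries of size $R^{O(1)}$, such that:
\begin{itemize}
\item[(i)] the first column $m$ of $W$ satisfies $w_{t^*}(m)\le C_0$;
\item[(ii)] either $t^*=b$, or $K_{t^*}$ contains an integer point.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $t=a$ and $W=I$. For $k=n,n-1,\dots,1$, carry out the following round.
\begin{enumerate}
\item Let $M$ consist of the first $k$ columns of $W$, and put $D_k(s)=\det(M\tp G(s)M)$. Let $t'$ be the least $s\in[t,b]$ with $D_k(s)\ge\theta^k$, or $t'=b$ if there is none.
\item Find $U$ reducing $M\tp G(t')M$. Replace the first $k$ columns of $W$ by the columns $m_1,\dots,m_k$ of $MU$, sorted by increasing $G(t')[m_i]$.
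\item If $D_k(t')\le\theta^k$, record the pair $(t',W)$.
\item Set $t=t'$. If $D_k(t')<\theta^k$, stop.
\end{enumerate}
The output is the last pair recorded.

Whenever a pair is recorded, we have
\[
G(t')[m_1]^k\le\prod_{i=1}^kG(t')[m_i]\le\gamma D_k(t')\le\gamma\theta^k.
\]
Together with (G1), this proves (i).

Since $K_a$ lies in a hyperplane, $G(a)$ has an eigenvalue at most $\delta^2$. Its other eigenvalues are at most $(3R)^2$, so $D_n(a)<1$. By continuity, a round can fail to record a pair only if $t'=t$ and $D_k(t)>\theta^k$. Hence the first round records a pair, and after every round the last recorded time equals the current $t$. If the procedure stops in step 4, then $t^*=b$.

Otherwise, we claim that after round $k$ every $u\in\Z^n$ with $\|u\|_t\le2\omega$ is an integer combination of the first $k-1$ columns of $W$. Let $\|u\|_{t'}\le2\omega$ in round $k$. The same bound holds at all earlier times. So $u$ is an integer combination of $m_1,\dots,m_k$, trivially if $k=n$ and by induction otherwise. As $D_k(t')\ge\theta^k$, Hadamard's inequality gives $G(t')[m_k]\ge\theta$. If $u$ had a nonzero coefficient on $m_k$, then \eqref{eq:coef} would give
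\[
\|u\|_{t'}^2\ge G(t')[u]\ge\theta/(3\gamma)>4\omega^2,
\]
a contradiction. This proves the claim. After round $1$ only $u=0$ remains, and Lemma~\ref{lem:flat} gives (ii).

The eigenvalues of $G(t)$ lie between $\delta^2/(6n)$ and $9R^2$. If $W$ has entries of size $R^{O(1)}$, then so does $W^{-1}$, and the matrix in step 2 has eigenvalue ratio $R^{O(1)}$. By Lemma~\ref{lem:reduce} and (G2), the round costs $O(1+\log R/\log S)$, and the new $W$ again has entries of size $R^{O(1)}$. There are at most $n$ rounds.
\end{proof}

\subsection{Complete algorithm}\label{sec:complete}

We solve \eqref{eq:prob} recursively. If $n=0$, there is a single point to test. For $n\ge1$, we proceed as follows.
\begin{enumerate}
\item Construct the tubes, returning ``none'' if they are empty.
\item Obtain $t^*$, $W$ and $m$ from Lemma~\ref{lem:thin}. Change to the coordinates $z'=W\tp z$, which preserve $\Z^n$ and have $z_1'=m\cdot z$.
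\item For each integer $h$ with $|h-\lfloor m\cdot p\rfloor|\le C_0+1$, solve the problem restricted to $z_1'=h$.
\item Return the best point found, or ``none'' if there is no such point.
\end{enumerate}

Every point returned satisfies the constraints. If the problem has a solution, then part (ii) of the lemma shows that $K_{t^*}$ contains an optimal point $z^*$. Since $p\in K_{t^*}$, part (i) gives $|m\cdot z^*-m\cdot p|\le C_0$. Hence $z^*$ lies on one of the hyperplanes searched, and the algorithm is correct by induction.

There are $O(1)$ subproblems, each with $n-1$ variables and a radius bound $R\sum_{i,j}|W_{ij}|=R^{O(1)}$. The integer part in step 3 is computed using \eqref{eq:floor}. As the depth of the recursion is at most $d$, the total cost is
\begin{equation}\label{eq:R}
O(1+\log R/\log S).
\end{equation}

\begin{theorem}\label{th:flight}
For each $S\ge S_0$ there is a table, depending only on $d$ and $S$ and built in $O(S)$ operations, with the following property. For all $r$, $x$ and $v$ as in Section~\ref{sec:model}, and all $T\in(0,\infty]$, an algorithm with memory $S$ either finds the first collision exactly or determines that $\tau>T$, in
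\[
O\Big(1+\frac{\log(2+\min(\tau,T))}{\log S}\Big)
\]
operations.
\end{theorem}

\begin{proof}
For $j=0,1,\dots$, put $T_j=S^{2^j}$ and solve \eqref{eq:prob} with cut-off $T_j+r$. If a label $z$ is found, it is that of the first obstacle, and $\tau=\ell(z)-\sqrt{-Q(z)}$. If none is found, then $\tau>T_j$, and we stop if $T_j\ge T$. By \eqref{eq:R}, trial $j$ costs $O(2^j)$. The last index $J$ satisfies $J=0$ or $T_{J-1}<\min(\tau,T)$, so the total $O(2^J)$ is as stated.
\end{proof}

A finite $T$ is needed only to stop the search along a ray that never meets an obstacle.

\subsection{Integer arithmetic}\label{sec:int}

Suppose that $A$, $r$, $x$, $T$ (if finite) and a vector in the direction of $v$ are rational, with numerators and denominators of at most $\beta$ bits. We show that the label in Theorem~\ref{th:flight} can be found with the same number of operations, up to a constant factor, on integers of
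\[
O\big(\beta+\log S+\log(2+\min(\tau,T))\big)
\]
bits. Only addition, subtraction, multiplication, integer division, comparison and table access are used.

The loops of unbounded length are those in \eqref{eq:floor}, in Lemma~\ref{lem:reduce} and in the proof of Theorem~\ref{th:flight}. Each needs to pass only $O(1)$ integers of size $(SR)^{O(1)}$ from one iteration to the next; for example, $U\tp H_jU$ is recomputed from $H$, $U$ and $B^j$. Every real number $y$ that occurs is therefore obtained from the input and $O(1)$ such integers by one of finitely many bounded sequences of algebraic operations. We store this description in place of $y$.

The Tarski--Seidenberg theorem \cite{BPR} says that a first-order formula over the reals is equivalent to a Boolean combination of polynomial sign conditions, with integer coefficients if the formula has them. Each comparison is thus decided by evaluating $O(1)$ fixed polynomials at rational arguments of the stated length.

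It remains to compute $\lfloor y\rfloor$ for $0\le y<B$. Consider the sign conditions that characterise $y$ in terms of its arguments. Among their polynomials that do not vanish identically in $y$, at least one vanishes at $y$; otherwise nearby numbers would satisfy the same conditions. Hence $y$ is a root of one of $O(1)$ known nonzero integer polynomials $q$, of degree at most a constant $k$.

Rescale $q$ so that its largest coefficient has absolute value $E$, an integer to be chosen, and round the coefficients down to obtain $\tilde q$. Every root of $q$ in $[0,B]$ belongs to
\[
X(\tilde q)=\{y\in[0,B]:|\tilde q(y)|\le(k+1)B^k\}.
\]
On any unit interval in $[0,B]$ we have $\max|\tilde q|\ge c_kEB^{-k}$ for a constant $c_k>0$. This follows by translating the interval to $[0,1]$ and using the equivalence of norms on polynomials of degree at most $k$. For a suitable $E=B^{O(1)}$, the set $X(\tilde q)$ thus consists of $O(1)$ intervals, each shorter than $1$. We tabulate, for each of the $B^{O(1)}$ polynomials $\tilde q$, the $O(1)$ integers $i$ such that $[i,i+1]$ meets $X(\tilde q)$. This takes $B^{O(1)}$ operations. The table gives $O(1)$ candidates for $\lfloor y\rfloor$, and exact comparisons select the right one.

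\section{Asymptotic complexity}

We now consider whole trajectories. The particle starts at a point $x$ on the obstacle at the origin, with an outgoing velocity $v$. The pair $(x,v)$ is drawn from the probability measure $\mu$ with density proportional to $x\cdot v$. Modulo lattice translations, $\mu$ is invariant under the collision map, and almost every trajectory has only finite flights and no grazing collisions \cite{Che}. The \emph{itinerary} is the list of labels of the next $N$ obstacles hit. We write $L=\log(1/r)$, and take $r\le r_0$ for a small constant $r_0\le e^{-3}$ depending on the lattice.

\subsection{Mean cost of the efficient algorithm}\label{sec:mean}

Let $\sigma_k$ be the volume of the unit ball in $\R^k$. The mean free path is \cite{Che}
\[
\langle\tau\rangle=\frac{|\det A|-\sigma_dr^d}{\sigma_{d-1}r^{d-1}}.
\]
By Jensen's inequality, $\langle\log(2+\tau)\rangle=O(L)$. Theorem~\ref{th:flight} and the invariance of $\mu$ show that $N$ collisions have mean cost $O(N+NL/\log S)$.

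Building the table adds $O(S)$. With the choice $S=S_0+\lceil(NL)^{1/2}\rceil$, the total mean cost is $O(N+NL/\log(NL))$.

\subsection{Probability of an itinerary}

To prove that these costs are optimal, we first show that no itinerary is likely. The next lemma is a pointwise counterpart of the known logarithmic growth of the entropy as $r\to0$ \cite{Che}.

\begin{lemma}\label{lem:itin}
If $r\le r_0$, every itinerary of length $N\ge1$ has probability at most $r^{3N/4}$.
\end{lemma}

\begin{proof}
Fix the itinerary and the starting point $x_0$. Consider the open set $\mathcal V$ of initial velocities that produce this itinerary without grazing. Let $x_i$ be the $i$th collision point, $\nu_i$ the outward unit normal there, and $\varphi_i$ the angle of incidence. Let $v_i$ and $\tau_i\ge g$ be the velocity and length of the flight from $x_i$ to $x_{i+1}$.

The map $v_0\mapsto x_N$ is injective on $\mathcal V$, by the usual convexity argument for the length. Suppose that a second trajectory has collision points $x_i+u_i$ on the same spheres, with $u_0=u_N=0$. We have $v_i-v_{i-1}=2\cos\varphi_i\,\nu_i$ and $\nu_i\cdot u_i=-|u_i|^2/(2r)$. The length of the second trajectory thus exceeds that of the first by at least
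\[
\sum_{i=0}^{N-1}v_i\cdot(u_{i+1}-u_i)=\sum_{i=1}^{N-1}(v_{i-1}-v_i)\cdot u_i=\frac1r\sum_{i=1}^{N-1}|u_i|^2\cos\varphi_i.
\]
Exchanging the two trajectories and adding the inequalities shows that all $u_i$ vanish.

To estimate the Jacobian of this map, we use the standard laws for a wave front with symmetric curvature matrix $\mathcal C$ \cite{SC,Che}. A flight of length $\tau$ multiplies its area element by $\det(I+\tau\mathcal C)$, and replaces $\mathcal C$ by $\mathcal C(I+\tau\mathcal C)^{-1}$. A reflection from a sphere preserves the area element and, up to an isometry, replaces $\mathcal C$ by $\mathcal C+\mathcal M$. The symmetric matrix $\mathcal M$ has the eigenvalue $2/(r\cos\varphi)$ once, and the eigenvalue $2\cos\varphi/r$ with multiplicity $d-2$.

The front issuing from $x_0$ arrives at $x_1$ with area element $\tau_0^{d-1}dv_0$ and curvature $I/\tau_0$. Its curvature therefore stays positive definite, and has an eigenvalue at least $2/r$ after each reflection. Each later flight multiplies the area element by at least $g/r$. Passing from the front to the surface of the last sphere multiplies it by $1/\cos\varphi_N\ge1$. The Jacobian is thus at least $g^{d-1}(g/r)^{N-1}$.

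The last sphere has area $d\sigma_dr^{d-1}$. By injectivity, $\mathcal V$ has solid angle at most $d\sigma_d(r/g)^{N+d-2}$. Given $x_0$, the density of $v_0$ is at most $1/\sigma_{d-1}$. For $r\le g$, the itinerary therefore has probability at most $(d\sigma_d/\sigma_{d-1})(r/g)^N$. Since $g$ tends to a positive limit as $r\to0$, this is at most $r^{3N/4}$ for all $N\ge1$ once $r_0$ is small enough.
\end{proof}

\subsection{Lower bound}

We say that a program \emph{computes the itinerary} if it prints $N$ integer vectors whenever it halts on an initial condition, and prints the correct ones for $\mu$-almost every initial condition. Apart from the input $(x,v)$, its initial memory may contain arbitrary real constants depending on $A$, $r$ and $N$.

\begin{lemma}\label{lem:count}
There is a constant $C_1\ge1$, depending only on $d$ and $D$, with the following property. For $q\ge1$ and $S\ge2$, the runs of such a program that use at most $q$ operations and $S$ cells print at most $S^{C_1q}$ different lists.
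\end{lemma}

\begin{proof}
The graph of each algebraic operation is a union of $O(1)$ pieces, each defined by $O(1)$ polynomial equations and inequalities of bounded degree. The \emph{history} of a run lists the piece used in each algebraic operation, the result of each comparison, and the address of each memory access. There are at most $(CS)^q$ histories, for a constant $C$.

Fix a history. It determines the sequence of instructions, and which input, constant or earlier result each instruction uses. Introduce a variable for the result of each operation. The initial conditions consistent with the history, together with these results, form a subset of $\R^k$ with $k\le2d+q$. This set is defined by $O(q)$ polynomial equations and inequalities of bounded degree; an access to cell $i$ contributes $i\le y<i+1$.

A subset of $\R^k$ defined by equations and $h$ inequalities, strict or not, of degree at most $D'\ge2$, has at most $D'(2D'-1)^{k+h-1}$ connected components \cite{BO}. Our set thus has $2^{O(q)}$ components. Each printed number is a constant or a coordinate on this set, and is an integer, so it is constant on each component. Multiplying by the number of histories proves the lemma.
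\end{proof}

\begin{theorem}\label{th:opt}
Let $r\le r_0$ and $N\ge1$. In the model of Section~\ref{sec:model}, with $D\ge2d$, the least possible mean number of operations needed to compute the itinerary is:
\begin{itemize}
\item[(i)] $\Theta(N+NL/\log S)$, with memory $S\ge S_0$ whose initial contents are prepared free of charge;
\item[(ii)] $\Theta(N+NL/\log(NL))$, with only $S_0$ cells initially in use and no limit on memory.
\end{itemize}
The constants depend only on $d$, $A$ and $D$. For each program, the lower bounds hold for all initial conditions outside a set of measure at most $r^{N/2}$.
\end{theorem}

\begin{proof}
The upper bounds were obtained in Section~\ref{sec:mean}. Printing the answer takes at least $N$ operations. Put $q=\lfloor NL/(4C_1\log S)\rfloor$. By Lemmas~\ref{lem:itin} and~\ref{lem:count}, the probability of finishing within $q$ operations and $S$ cells is at most
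\[
S^{C_1q}\,r^{3N/4}\le r^{-N/4}\,r^{3N/4}=r^{N/2}.
\]
This proves (i). For (ii), take $S=S_0+\lceil NL\rceil$. Then $q\le NL$, so a run of at most $q$ operations cannot use more than $S$ cells, and the same estimate applies.
\end{proof}

\section{Extension to general crystals and quasicrystals}\label{sec:ext}

The proofs of Lemmas~\ref{lem:flat} and~\ref{lem:thin} use little about spheres. They apply to any increasing family of nonempty compact convex sets in the ball of radius $R$, provided that its first member lies in a hyperplane and that there are matrices satisfying (G1) and (G2). We now construct these for more general obstacles.

Let $n\ge d$. Let $A$ be a $d\times n$ matrix and $A'$ an $(n-d)\times n$ matrix, such that $z\mapsto(Az,A'z)$ is invertible. Let $\mathcal O\subset\R^d$ and $\Omega\subset\R^{n-d}$ be compact convex semialgebraic sets. The associated \emph{family} of obstacles is
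\[
\{\mathcal O+Az:\ z\in\Z^n,\ A'z\in\Omega\}.
\]
For $n=d$ this is a lattice of translates of $\mathcal O$, and for $n>d$ it is a cut-and-project arrangement with window $\Omega$. Finite unions of families include crystals with several atoms per cell, superpositions of incommensurate lattices, the polyhedral models of \cite{LM}, and obstacles at the vertices of a generic Penrose tiling \cite{dB}.

For each family, we keep with the particle a label $\bar z\in\Z^n$ such that $|x-A\bar z|+|A'\bar z|=O(1)$. This takes the place of the cell index. By \eqref{eq:floor}, updating it after a flight costs no more than \eqref{eq:main}.

\begin{theorem}\label{th:general}
Theorem~\ref{th:flight} holds for any finite union of families, with the table built for dimensions up to the largest $n$. The constants, including $D$ and $S_0$, depend only on the families' matrices, on the number and degrees of the polynomials defining the sets $\mathcal O$ and $\Omega$, and on the radius of a ball about the origin containing these sets. In particular, they are uniform as the obstacles shrink.
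\end{theorem}

\begin{proof}
For each trial cut-off $T$, we search the families separately and take the earliest collision. For one family, we must minimise $t$ over the points with $z\in\Z^n$ of the compact convex set
\[
\mathcal K=\{(z,t):\ 0\le t\le T,\ \ x+tv-A(\bar z+z)\in\mathcal O,\ \ A'(\bar z+z)\in\Omega\}.
\]
On this set, $|z|\le R=O(2+T)$. Restricting $z$ to a hyperplane again gives a compact convex set defined by boundedly many polynomials of bounded degree. It suffices to treat an arbitrary nonempty set $\mathcal K$ of this kind.

Let $[a,b]$ be the range of $t$ on $\mathcal K$. For $t\in[a,b]$, let $K_t$ be the set of $z$ such that $(z,s)\in\mathcal K$ for some $s\le t$. Let $p$ be the lexicographically least point of $K_a$, and extend the family by
\[
K_t=p+(t-a+1)(K_a-p)\qquad(a-1\le t\le a).
\]
The extended family is increasing, and its first member is a point.

For each $m$, the function $t\mapsto\max_{K_t}m\cdot z$ is concave on $[a,b]$, since $\mathcal K$ is convex. It is upper semicontinuous, since $\mathcal K$ is compact. It is therefore continuous on $[a,b]$, and hence on $[a-1,b]$. It is also $R$-Lipschitz in $m$, so the unit ball of $\|\cdot\|_t$ varies continuously with $t$.

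John's theorem \cite{Bar} says that this ball lies in a unique centred ellipsoid $\{m:G(t)[m]\le1\}$ of least volume, and that $G(t)[m]\le\|m\|_t^2\le nG(t)[m]$. As $t\to t_0$, every limit point of the bounded family $G(t)$ gives an enclosing ellipsoid of least volume at time $t_0$. By uniqueness it equals $G(t_0)$. This proves (G1).

The emptiness of $\mathcal K$, the quantities $a$, $b$, $p$ and $G(t)$, and the threshold time in (G2) are all defined by first-order formulas of bounded length in the data. By the Tarski--Seidenberg theorem, these formulas are equivalent to fixed Boolean combinations of sign conditions. As in Section~\ref{sec:int}, each required number is a root of one of $O(1)$ known nonzero polynomials of bounded degree. We extract their roots and test the sign conditions, in $O(1)$ operations. This proves (G2).

Lemma~\ref{lem:thin} now applies on $[a-1,b]$. As before, $K_{t^*}$ contains $p$, and contains an optimal label if there is one. The only new case is $t^*<a$; then $K_{t^*}$ contains an integer point, which lies in $K_a$ and so is optimal. The recursion and the choice of cut-offs in Section~\ref{sec:complete} complete the proof.
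\end{proof}

\section{Conclusions}

We have determined the mean cost of computing a trajectory of the periodic Lorentz gas with small spherical obstacles, up to a constant factor and in every fixed dimension. With memory $S$ it is $\Theta(1+\log(1/r)/\log S)$ per collision. A logarithmic cost is thus optimal for bounded memory, and a bounded cost is attainable exactly when the memory is at least a positive power of $1/r$. The bound for a single flight also holds for general crystals and cut-and-project quasicrystals.

These results count arithmetic operations rather than bit operations. The statements about whole trajectories assume exact arithmetic; rounding the state after each collision gives a pseudo-trajectory, as with any other method. The lower bound is for spheres and real inputs, and does not cover machines that round arbitrarily large numbers at unit cost. We have not implemented the algorithm. Its constants, especially the exponent relating the size of the table to $B$, grow quickly with the dimension, and the radius at which it becomes faster in practice remains to be determined.

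\end{document}
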